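\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb S}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\varphi}
\newcommand{\ug}{\underline{\varphi}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title[Horospherical curvature problems beyond the critical exponent]{The horospherical $p$-Christoffel-Minkowski and $p$-shifted Weingarten curvature problems beyond the critical exponent}
\author{Claude}
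\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The horospherical $p$-Christoffel-Minkowski problem in $\bbH^{n+1}$ is known to be solvable for $p\geq -n$ and suitable even data. We obtain smooth, strictly horospherically convex solutions for every real $p\neq -n$, with no symmetry assumption. Our conditions on the data are explicit. They reach the whole supercritical range $p<-n$, and for $p>-n$ they are weaker than the known ones. For $p\geq n-2k$ we replace the upper bound on the data by a sharp threshold, below which there are two solutions if $p>n-2k$. We also prove that the prescribed $p$-shifted Weingarten curvature problem is solvable for all smooth positive data if and only if $p<n-2k$ and $p\neq -n$.
\end{abstract}

\maketitle

\section{Introduction}
In its smooth form, the Christoffel-Minkowski problem asks which functions $f$ on the unit sphere $(\bbS^n,\sigma,D)$ can be written as
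\[
p_{n-k}(D^2u+u\sigma)=f\quad\text{with}\quad D^2u+u\sigma>0,
\]
where $p_j$ is the normalized $j$-th elementary symmetric polynomial. Throughout the paper $n\geq2$, $1\leq k\leq n-1$, and $f$ is smooth and positive. Using a constant rank theorem, Guan and Ma \cite{GM03} found a solution whenever $\int_{\bbS^n} zf\,d\sigma=0$ and
\begin{equation}\label{GM}
D^2h+h\sigma\geq0,\qquad h:=f^{-\frac1{n-k}}.
\end{equation}
For the $L_p$ version of the problem we refer to Hu, Ma and Shen \cite{HMS04}, Guan and Xia \cite{GX18}, and the recent work of Ding, Li, Wu and Ye \cite{DLWY26} on non-even data.

The hyperbolic counterpart was formulated by Li and Xu \cite{LX22}, building on \cite{EGM09,ACW21}. For a positive function $\g$ on $\bbS^n$ put
\[
A[\g]=D^2\g-\frac{|D\g|^2}{2\g}\sigma+\frac12\Big(\g-\frac1\g\Big)\sigma,\qquad
P[\g]=\frac{D^2\g}{\g}-\frac{|D\g|^2}{2\g^2}\sigma+\frac12\sigma .
\]
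We call $\g$ \emph{horospherically convex} (\emph{h-convex}) if $A[\g]\geq0$, and \emph{strictly h-convex} if $A[\g]>0$. In the latter case $\log\g$ is the horospherical support function of a closed hypersurface in $\bbH^{n+1}$ with principal curvatures $\kappa_i>1$. The horospherical $p$-Christoffel-Minkowski problem asks for a strictly h-convex solution of
\begin{equation}\label{CM}
\g^{-p-k}p_{n-k}(A[\g])=f\quad\text{on }\bbS^n.
\end{equation}
A \emph{strict subsolution} is a smooth, strictly h-convex function for which the left-hand side exceeds $f$ everywhere. We use the abbreviations
\[
m=n-k,\qquad s=\frac{n+p}{n-k},\qquad H=f^{-\frac1{n+p}}=h^{1/s}\quad(s\neq0).
\]
Thus the critical exponent $p=-n$ is $s=0$, and $p=n-2k$ is $s=2$.

For $p\geq-n$ and suitable even $f$, Li and Xu \cite{LX22} solved \eqref{CM} with $f$ replaced by an undetermined multiple $\gamma f$. Chen \cite{Che24} removed the factor $\gamma$ for $k=n-1$ and $p=-n$, and Hu, Li and Xu did so in general.

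\begin{thmA}[{\cite[Thm.~1.1]{HLX24}}]
Let $p\geq-n$, let $f$ be even, and assume that
\begin{align*}
&D^2h-3|Dh|\sigma+(2+8\max f^{1/m})^{-1}h\sigma\geq0&&\text{if } s=0,\\
&D^2h-(3-2s)|Dh|\sigma+s^2h\sigma\geq0&&\text{if } 0<s\leq\tfrac12,\\
&D^2h-\tfrac{(3-2s)^2}{2s(2s-1)}h^{-1}|Dh|^2\sigma+\tfrac s2h\sigma\geq0&&\text{if } \tfrac12<s<1,\\
&P[H]\geq(\tfrac12-\tfrac1s)_+\,\sigma&&\text{if } s\geq1.
\end{align*}
If $s\geq2$, assume also that some constant is a strict subsolution. Then \eqref{CM} has a smooth, even, strictly h-convex solution.
\end{thmA}

Luo and Wei \cite{LW25} obtained a similar theorem, with $1+2s$ in place of $3-2s$ in the second line. Further references are given in \cite{DLWY26}.

Our aim is to pass below $p=-n$, to drop the evenness, and to make the size condition for $s\geq2$ sharp. The quantity that takes the place of symmetry is
\[
d_f=\arcsinh[H],\qquad\text{where}\quad [w]=\sup_{y\neq z}\frac{|w(y)-w(z)|}{\sqrt{w(y)w(z)}\,|y-z|}.
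\]
We work in the hyperboloid model with origin $N=(0,1)$, and $\bbB_R$ is the closed ball of radius $R$ about $N$. For $X=(x,x_0)\in\bbH^{n+1}$ let
\[
\g_X(z)=x_0-x\cdot z,\qquad \sigma_X=\g_X^{-2}\sigma,\qquad h_X=\g_X^{-s}h .
\]
Then $\sigma_X$ is the round metric on the sphere at infinity as seen from $X$, and $h_X$ is what $h$ becomes when $X$ is taken as the origin. We write $\nabla_X^2$ for the Hessian of $\sigma_X$.

\begin{assumption}\label{ass-sub}
If $p\geq n-2k$, the equation has a strict subsolution $\ug$.
\end{assumption}

\begin{assumption}\label{ass-f}
Let $p\neq-n$.
\begin{enumerate}
\item If $p<-n$, define $\rho>0$ by $\sinh^2\rho=2e^{|s|d_f}\max f^{1/m}$ and let
\begin{equation}\label{R}
R=d_f+\rho+\arcsinh(\tanh\rho).
\end{equation}
If $f$ is even, $R>0$ may instead be defined by $\sinh^2R=2\max f^{1/m}$. We assume that, for every $X\in\bbB_R$,
\begin{equation}\label{GMX}
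\nabla_X^2h_X+(h_X+1)\sigma_X\geq0 .
\end{equation}
\item If $-n<p\leq n-2k$, we assume that $P[H]\geq2(1-2s)_+[H]^2\sigma$.
\item If $p>n-2k$, we assume that $P[H]\geq(\frac12-\frac1s)(\min\ug)^{-2}\sigma$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm-CM}
Let $p\neq-n$ be a real number, and let $f$ satisfy Assumptions \ref{ass-sub} and \ref{ass-f}. Then \eqref{CM} has a smooth, strictly h-convex solution. If $f$ is even, the solution can be chosen even.
\end{theorem}

We comment on the hypotheses.
\begin{enumerate}
\item For $p<-n$ we know of no earlier existence theorem with $k\geq1$. Condition \eqref{GMX} is a weakened form of the Guan-Ma condition \eqref{GM}, seen from $X$. By Lemma \ref{lem-compare}, it holds on $\bbB_R$ as soon as
\begin{equation}\label{explicit}
D^2h-(1-2s)\sinh R\,|Dh|\sigma+\Big(\frac s2+\Big(1-\frac s2\Big)e^{-2R}\Big)h\sigma\geq0 .
\end{equation}
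If $f$ is even and satisfies \eqref{GM} strictly, then $\gamma f$ satisfies \eqref{explicit} for all small $\gamma>0$, because $R\to0$ as $\gamma\to0$. So the theorem of Li and Xu extends to all $p<-n$ under the strict Euclidean condition.
\item For $p>-n$, the hypotheses of Theorem A imply ours without any use of evenness (Lemma \ref{lem-compare}).
\item The exponent $p=-n$ has to be left out. There the Kazdan-Warner type identity of \cite[Thm.~9.1]{LX22} excludes $f=\gamma e^{\varepsilon z_1}$ for all $\gamma,\varepsilon>0$.
\end{enumerate}

For $p<-n$, Assumption \ref{ass-f} limits the size of $f$ as well as its shape. Near constants the size limit can largely be lifted. Let $c(\gamma)>1$ be the constant solution for $f\equiv\gamma$, and put $c(\infty)=\infty$. We call $\gamma\in(0,\infty]$ \emph{resonant} if
\[
n|s|\big(1-c(\gamma)^{-2}\big)=2(j-1)(j+n)\quad\text{for some integer } j\geq2 .
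\]
For each $p<-n$ there are at most finitely many resonant values.

\begin{theorem}\label{thm-size}
Let $p<-n$, and let $I$ be a closed subset of $(0,\infty]$ without resonant values. There is $\delta>0$ such that \eqref{CM} has a smooth, strictly h-convex solution whenever $\|\log(f/\gamma)\|_{C^2}<\delta$ for some finite $\gamma\in I$. In particular, if
\[
-n-\tfrac{2(n+2)}{n}(n-k)<p<-n,
\]
then a single $\delta=\delta(n,k,p)$ works for all $\gamma>0$.
\end{theorem}

We do not know whether the resonant values are true obstructions. Thus for very negative $p$ we fall short of an existence theorem free of all size conditions.

For $p\geq n-2k$ the dependence on the size can be described completely. Note that $P[H]$ and $d_f$ do not change when $f$ is multiplied by a constant.

\begin{theorem}\label{thm-threshold}
Let $p\geq n-2k$ and assume that $P[H]\geq(\frac12-\frac1s)e^{2d_f}\sigma$. There is $\gamma^*\in(0,\infty)$ such that the following holds for smooth, strictly h-convex solutions of \eqref{CM} with right-hand side $\gamma f$, $\gamma>0$.
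\begin{enumerate}
\item If $p=n-2k$, a solution exists if and only if $\gamma<\gamma^*$.
\item If $p>n-2k$, a solution exists if and only if $\gamma\leq\gamma^*$, and there are at least two solutions for $\gamma<\gamma^*$.
\end{enumerate}
If $f$ is even, the same holds in the class of even functions under the convexity hypothesis $P[H]\geq(\frac12-\frac1s)\sigma$ of Theorem A.
\end{theorem}

We turn to the prescribed $p$-shifted Weingarten curvature problem $f\g^{n+p}p_{n-k}(\kappa-1)=1$, a hyperbolic relative of the problem of Guan and Guan \cite{GG02}. It is equivalent to
\begin{equation}\label{W}
\g^{-p-k}\frac{p_n(A[\g])}{p_k(A[\g])}=f\quad\text{on }\bbS^n .
\end{equation}
For even $f$ it was solved by Chen \cite{Che23} when $p=-n$, and in \cite[Thm.~1.2]{HLX24} when $p\geq-n$, under the size condition of Theorem A. Here we need no hypothesis on the shape of $f$.

\begin{theorem}\label{thm-W}
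Equation \eqref{W} has a smooth, strictly h-convex solution for every smooth positive $f$ if and only if $p<n-2k$ and $p\neq-n$. For $p\geq n-2k$, conclusions (1) and (2) of Theorem \ref{thm-threshold} hold for \eqref{W} and every smooth positive $f$.
\end{theorem}

The main estimate, Lemma \ref{lem-reflection}, locates the solutions by Alexandrov reflection, which on $\bbS^n$ is the method of moving spheres \cite{LZ95}. Chow and Gulliver \cite{CG96} used reflection to bound the gradients of support functions along flows; see \cite{BEM26} for flows in hyperbolic space. For $p<-n$ the comparison principle points in the opposite direction, and we use it by moving the hyperplanes away from the origin. Our full rank condition is that of \cite[Lem.~4.1]{HLX24} with one additional good term. We derive it in the conformal metric of \cite{EGM09}, by a pointwise computation in the spirit of \cite{BIS23,LW25}. The degree argument follows the scheme of \cite{HLX24}.

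Section 2 contains the background material. The a priori estimates are proved in Section 3, the full rank theorem in Section 4, and Theorems \ref{thm-CM}--\ref{thm-W} in Section 5.

\section{Preliminaries}
\subsection{Horospherically convex hypersurfaces}
Let $\langle\cdot,\cdot\rangle$ be the Lorentz product, so that $\g_X(z)=-\langle X,(z,1)\rangle$. For fixed $z$, the map
\[
X\mapsto(a,\xi)=(\g_X(z),D\log\g_X(z))
\]
is a bijection from $\bbH^{n+1}$ onto $(0,\infty)\times T_z\bbS^n$. One checks that $A[\g_X]=0$ and that, with $d=d(N,X)$,
\begin{equation}\label{axi}
\cosh d=\tfrac12\big(a(1+|\xi|^2)+a^{-1}\big),\qquad a\leq\max\g_X=e^d,\qquad|\xi|\leq\sinh d .
\end{equation}
Given a smooth positive $\g$, let $X(z)$ be the point for which $\g_{X(z)}$ and $\g$ agree to first order at $z$. Then
\begin{equation}\label{osc}
A[\g]=D^2(\g-\g_{X(z)})\quad\text{at } z.
\end{equation}
If $\g$ is h-convex, then $z\mapsto X(z)$ parametrizes the boundary of $\Omega=\{X:\g_X\leq\g\}$; see \cite[Prop.~2.1, Cor.~2.3]{LX22}. In particular,
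\begin{equation}\label{support}
X(z)\in\Omega,\qquad\g=\max_{X\in\Omega}\g_X .
\end{equation}
If $\g$ is also even, averaging $\g_X\leq\g$ over two antipodal minimum points gives
\begin{equation}\label{even}
1\leq\cosh d(N,X)\leq\min\g\quad\text{for } X\in\Omega .
\end{equation}

Put $g=\g^{-2}\sigma$ and $B=\g^{-1}A[\g]$, and let $\lambda[\g]=(\lambda_1,\dots,\lambda_n)$ be the eigenvalues of $B$ with respect to $g$. They are also the eigenvalues of $\g A[\g]=\g^2P[\g]-\frac12\sigma$ with respect to $\sigma$. Hence, for constants $c>0$,
\begin{equation}\label{scale}
\lambda_i[c\g]=c^2\lambda_i[\g]+\tfrac12(c^2-1).
\end{equation}

We identify $z$ with $(z,1)$, and extend $\g$ and $H$ to the future light cone as homogeneous functions of degree one. Then $g$ is the metric induced on $\{\g=1\}$. By \eqref{osc}, $B(z)$ is the Hessian of $\g/\g_{X(z)}$ at its critical point $z$. Both descriptions are Lorentz invariant. So if $\lambda[\g]$ is extended with degree zero, then
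\begin{equation}\label{cov}
\lambda[\g\circ\Lambda]=\lambda[\g]\circ\Lambda
\end{equation}
for every Lorentz transformation $\Lambda$ that preserves $\bbH^{n+1}$. We write $\Lambda_Y$ for the translation along the geodesic from $N$ to $Y$ with $\Lambda_YN=Y$.

\begin{lemma}\label{lem-codazzi}
The tensor $B$ is Codazzi for the Levi-Civita connection $\nabla$ of $g$. In a $g$-orthonormal eigenbasis of $B$,
\[
B_{11,ii}-B_{ii,11}=(\lambda_1-\lambda_i)(1+\lambda_1+\lambda_i).
\]
\end{lemma}
\begin{proof}
With $u=\log\g$ we have
\begin{equation}\label{conn}
\nabla_UV=D_UV-U(u)V-V(u)U+\sigma(U,V)Du .
\end{equation}
Write $A=D^2\g+\g\sigma-\psi\sigma$, where $\psi=(|D\g|^2+\g^2+1)/(2\g)$. Then $d\psi=A(Du,\cdot)$, and \eqref{conn} gives
\[
\g(\nabla_lB_{ij}-\nabla_jB_{il})=D_lA_{ij}-D_jA_{il}+\psi_l\sigma_{ij}-\psi_j\sigma_{il}.
\]
This vanishes because $D^2\g+\g\sigma$ is Codazzi for $D$. By the formula for a conformal change of metric, the sectional curvature of $g$ on the plane of two eigenvectors is $1+\lambda_i+\lambda_j$. The Ricci identity now gives the second claim.
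\end{proof}

\subsection{Elementary symmetric polynomials}
Let $\Gamma_j=\{p_1>0,\dots,p_j>0\}\subset\bbR^n$. Equations \eqref{CM} and \eqref{W} both take the form
\begin{equation}\label{E}
F(\lambda[\g])=\g^s/h ,
\end{equation}
with $F=p_m^{1/m}$ on $\Gamma=\Gamma_m$ and $F=(p_n/p_k)^{1/m}$ on $\Gamma=\Gamma_n$, respectively. For $s\neq0$ the right-hand side equals $(\g/H)^s$. From now on a \emph{solution} is a smooth h-convex function $\g$ with $\lambda[\g]\in\Gamma$ that satisfies \eqref{E}. For \eqref{W}, solutions are strictly h-convex by definition.

We regard $F$ also as a function on the convex cone of symmetric matrices with eigenvalues in $\Gamma$. In both cases $F$ is concave and homogeneous of degree one, with
\[
F(1,\dots,1)=1,\qquad F^i:=\partial F/\partial\lambda_i>0,\qquad\textstyle\sum_iF^i\geq1 .
\]
Lemma \ref{lem-codazzi} and the chain rule yield
\begin{equation}\label{simons}
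\sum_iF^iB_{11,ii}=\nabla_{11}F-F''(\nabla_1B,\nabla_1B)+\sum_iF^i(\lambda_1-\lambda_i)(1+\lambda_1+\lambda_i).
\end{equation}

For $F=p_m^{1/m}$ we need two more facts. The first is inverse concavity \cite[(3.49)]{Urb91}: for $\lambda\in\Gamma_n$ and symmetric $Z$,
\begin{equation}\label{invconc}
F''(Z,Z)+2\sum_{i,j}\frac{F^i}{\lambda_j}Z_{ij}^2\geq\frac2F\Big(\sum_iF^iZ_{ii}\Big)^2 .
\end{equation}
The second follows from the Newton-MacLaurin inequalities. If $\lambda\in\Gamma_m\cap\overline\Gamma_n$ and the $\lambda_i$ are not all equal, then
\begin{equation}\label{NM}
\sum_iF^i\lambda_i^2=p_1F+\frac kmF^{1-m}(p_1p_m-p_{m+1})>F^2 .
\end{equation}

\section{A priori estimates}
This section applies to both choices of $F$. For $\theta\in\bbS^n$ and $t\in\bbR$ let $E=E(\theta,t)=(\theta\cosh t,\sinh t)$. The hyperplane $E^\perp\cap\bbH^{n+1}$ lies at signed distance $t$ from $N$ in the direction $\theta$. The reflection in it is $\mathcal R_E\omega=\omega-2\langle\omega,E\rangle E$. For a smooth positive function $w$, extended with degree one, put
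\[
\mu(z)=\langle(z,1),E\rangle,\quad\Sigma_E=\{z\in\bbS^n:\mu>0\},\quad w^E=w\circ\mathcal R_E,\quad\delta_Ew=\frac1\mu\log\frac{w}{w^E}.
\]
Since $w=w^E$ and $D\mu\neq0$ on $\{\mu=0\}$, the function $\delta_Ew$ extends smoothly across this set, jointly in $(t,z)$.

\begin{lemma}\label{lem-seminorm}
\begin{enumerate}
\item If $\sinh t>[w]$, then $\delta_Ew>0$ on $\overline\Sigma_E$. If $\sinh t<-[w]$, then $\delta_Ew<0$ on $\overline\Sigma_E$.
\item If $t\geq0$ and $w^E\leq w$ on $\Sigma_E$ for every $\theta$, then $[w]\leq\sinh t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\Sigma_E$ write $\mathcal R_E(z,1)=r(y,1)$. The last coordinate gives $r=1-2\mu\sinh t$, and the product with $(z,1)$ gives $|y-z|=2\mu/\sqrt r$. Hence
\begin{equation}\label{r}
r^{-1/2}-r^{1/2}=|y-z|\sinh t .
\end{equation}
Since $w^E(z)=rw(y)$, it follows that
\begin{equation}\label{wE}
\log\frac{w(z)}{w^E(z)}=2\arcsinh\Big(\frac{|y-z|}2\sinh t\Big)-\log\frac{w(y)}{w(z)} .
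\end{equation}
On the other hand, $[w]$ is the least number such that, for all $y$ and $z$,
\begin{equation}\label{modulus}
|\log w(y)-\log w(z)|\leq2\arcsinh\big(\tfrac12|y-z|[w]\big).
\end{equation}
If $\sinh t>[w]$, the right-hand side of \eqref{wE} is therefore at least $c|y-z|\geq c'\mu$, with $c,c'>0$ independent of $z$. The case $\sinh t<-[w]$ is symmetric. This proves (1).

For (2), take $y\neq z$, define $r>0$ by \eqref{r}, and set
\[
E=\frac{(z,1)-r(y,1)}{\sqrt r\,|y-z|}.
\]
This is a unit spacelike vector with last coordinate $\sinh t$. Moreover $z\in\Sigma_E$ and $\mathcal R_E(z,1)=r(y,1)$. So (2) follows from \eqref{wE} and \eqref{modulus}.
\end{proof}

\begin{lemma}[Reflection lemma]\label{lem-reflection}
Let $s\neq0$ and let $\g$ be a solution of \eqref{E}. Then
\begin{enumerate}
\item $[\g]\leq[H]$ if $s>0$;
\item $\g\geq e^{-d_f}$;
\item $d(N,Y)\leq d_f+\arcsinh[\g\circ\Lambda_Y]$ for every $Y\in\bbH^{n+1}$.
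\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\theta$, let $t>d_f$, and put $W=\log(\g/\g^E)$. By \eqref{cov}, $F(\lambda[\g^E])=(\g^E/H^E)^s$. We subtract the logarithms of the two equations. The segment from $\g A[\g]$ to $\g^EA[\g^E]$ stays in the cone where $F$ is elliptic, so
\[
\cL W=-s\log(H/H^E),
\]
where $\cL$ is linear and uniformly elliptic with bounded coefficients. By Lemma \ref{lem-seminorm}, $\cL(sW)<0$ in $\Sigma_E$. Also $W=0$ on $\partial\Sigma_E$. For nonnegative supersolutions, the strong maximum principle and Hopf's lemma need no sign condition on the zeroth order coefficient. Hence
\begin{equation}\label{hopf}
sW\geq0\text{ on }\Sigma_E\quad\Longrightarrow\quad s\,\delta_E\g>0\text{ on }\overline\Sigma_E .
\end{equation}

Let $J$ be the set of $t>d_f$ for which $s\,\delta_E\g>0$ on $\overline\Sigma_E$. It is open, and by \eqref{hopf} it is closed in $(d_f,\infty)$. For large $t$ we have $\delta_E\g>0$ by Lemma \ref{lem-seminorm}. So $J=(d_f,\infty)$ if $s>0$, and then Lemma \ref{lem-seminorm}(2) gives (1). If $s<0$, then $J$ is empty. Using \eqref{hopf} again in this case, we find for both signs of $s$ that
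\begin{equation}\label{never}
\text{if } t>d_f,\text{ then }\g^E<\g\text{ somewhere in }\Sigma_E .
\end{equation}

To prove (2), suppose that $\g(\theta)=e^{-t}$ with $t>d_f$, and let $E=E(\theta,t)$. Every $X=(x,x_0)\in\Omega$ satisfies $x_0-x\cdot\theta\leq e^{-t}$. As $x_0^2-(x\cdot\theta)^2\geq1$, it also satisfies $x_0+x\cdot\theta\geq e^t$. Thus
\[
2\langle X,E\rangle=e^{-t}(x_0+x\cdot\theta)-e^t(x_0-x\cdot\theta)\geq0 .
\]
For $z\in\Sigma_E$ and $X=X(z)$, \eqref{support} now gives
\[
\g^E(z)\geq\g_X^E(z)=\g_X(z)+2\mu\langle X,E\rangle\geq\g(z).
\]
This contradicts \eqref{never}.

To prove (3), write $Y=(\theta\sinh d,\cosh d)$ and $\tilde\g=\g\circ\Lambda_Y$. If (3) fails, choose $t$ with $d_f<t<d-\arcsinh[\tilde\g]$, and let $E'=E(\theta,t-d)$. By Lemma \ref{lem-seminorm}, $\tilde\g^{E'}>\tilde\g$ on $\Sigma_{E'}$. Since $\Lambda_YE'=E(\theta,t)=E$, this says that $\g^E>\g$ on $\Sigma_E$, again contradicting \eqref{never}.
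\end{proof}

For $s<0$ we combine this lemma with the fact that an h-convex set is close to its largest inscribed ball, which goes back to \cite{BM99}.

\begin{lemma}\label{lem-location}
Let $s<0$ and let $\g$ be a solution of \eqref{E}. Then $\Omega\subset\bbB_R$, with $R$ given by \eqref{R}. If $\g$ is even, this also holds with $\sinh^2R=2\max f^{1/m}$.
\end{lemma}
\begin{proof}
The function $Y\mapsto\min(\g/\g_Y)=\min_{\bbS^n}\g\circ\Lambda_Y$ tends to zero at infinity. Let $Y$ be a maximum point, and put $\tilde\g=\g\circ\Lambda_Y$ and $\tilde\Omega=\Lambda_Y^{-1}\Omega$. The minimum points of $\tilde\g$ do not lie in an open hemisphere $\{z\cdot\theta>0\}$. Otherwise $\tilde\g/(\cosh\varepsilon-z\cdot\theta\sinh\varepsilon)$ would have a larger minimum for small $\varepsilon>0$. So some convex combination of these points is zero. Averaging $\g_X\leq\tilde\g$ with the same weights gives $\cosh d(N,X)\leq\min\tilde\g$ for $X\in\tilde\Omega$.

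Write $\min\tilde\g=\cosh\rho_0$ with $\rho_0\geq 0$. Then $\tilde\Omega\subset\bbB_{\rho_0}$. By \eqref{support}, $|\tilde\g(y)-\tilde\g(z)|\leq|y-z|\sinh\rho_0$, and so $[\tilde\g]\leq\tanh\rho_0$. At a minimum point of $\tilde\g$ we have $\lambda_i[\tilde\g]\geq\frac12\sinh^2\rho_0$ for all $i$. On the other hand, $F\leq e^{|s|d_f}\max f^{1/m}$ everywhere by Lemma \ref{lem-reflection}(2). Hence $\rho_0\leq\rho$. Lemma \ref{lem-reflection}(3) gives $d(N,Y)\leq d_f+\arcsinh(\tanh\rho)$, and $\Omega\subset\bbB_R$ follows.

If $\g$ is even, then $\g\geq1$ by \eqref{even}. At a minimum point we get $\frac12(\g^2-1)\leq F\leq\max f^{1/m}$. The second claim now follows from \eqref{even}.
\end{proof}

\begin{lemma}[$C^0$-estimate]\label{lem-C0}
Let $s\neq0$. If $s=2$, suppose that there is a strict subsolution $\ug$. Then every solution satisfies $e^{-d_f}\leq\g\leq C$. Here $C=e^R$ if $s<0$, and $C=e^{2d_f}\max\ug$ if $s=2$. In the other cases $C$ depends only on $s$ and on upper bounds for $d_f$ and $|\log f|$.
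\end{lemma}
\begin{proof}
The lower bound and the case $s<0$ are already proved. Let $s>0$. Lemma \ref{lem-reflection}(1) and \eqref{modulus} give $\max\g\leq e^{2d_f}\min\g$. Put
\[
\chi(c)=\tfrac12(c^2-1)c^{-s}.
\]
Evaluating \eqref{E} at the extremal points of $\g$, we get
\begin{equation}\label{extrema}
\chi(\min\g)\leq\max f^{1/m},\qquad\chi(\max\g)\geq\min f^{1/m}.
\end{equation}
The first inequality bounds $\min\g$ if $s<2$, and the second bounds $\max\g$ if $s>2$.

Let $s=2$ and $c=\min(\g/\ug)$. If $c\geq1$, then $c\ug$ is a strict subsolution by \eqref{scale}. But a strict subsolution cannot touch a solution from below, because $F$ is increasing. So $c<1$ and $\min\g<\max\ug$.
\end{proof}

\begin{lemma}[Higher order estimates]\label{lem-C2}
Let $\g$ be a solution with $C_0^{-1}\leq\g\leq C_0$, where $|s|\leq C_0$. Then $\lambda[\g]$ lies in a compact subset of $\Gamma$, and $\|\g\|_{C^l}\leq C_l$ for all $l$. The bounds depend only on $n$, $k$, $l$, $C_0$ and the norms of $\log f$.
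\end{lemma}
\begin{proof}
By \eqref{support} and \eqref{axi}, $\Omega\subset\bbB_{\log C_0}$ and $|D\log\g|\leq\sinh(\log C_0)$. Hence $\nabla^2(\g^s/h)=sFB+O(1)$. Let $\lambda_1$ be the largest eigenvalue, and consider a point where it is maximal. There $B_{11,ii}\leq0$, so \eqref{simons} and concavity give
\begin{equation}\label{top}
\sum_iF^i(\lambda_1-\lambda_i)(1+\lambda_1+\lambda_i)\leq-\nabla_{11}F .
\end{equation}
The left-hand side is at least $(1+\lambda_1)(\lambda_1-F)$, and the right-hand side is at most $C(1+\lambda_1)$. So $0\leq\lambda_i\leq C$. As $F$ has a positive lower bound, $\lambda[\g]$ stays in a compact subset of $\Gamma$; for \eqref{W} we use $F\leq p_n^{1/n}$ here. The Evans-Krylov and Schauder estimates \cite{GT01} finish the proof.
\end{proof}

\section{Full rank theorem}
In this section $F=p_m^{1/m}$.

\begin{theorem}[Full rank theorem]\label{thm-rank}
Let $p\in\bbR$, let $\g$ be a solution of \eqref{CM}, and let $z\in\bbS^n$. If \eqref{GMX} holds at $z$ for the single point $X=X(z)$, then $A[\g]>0$ at $z$.
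\end{theorem}
\begin{proof}
Suppose not. Choose a $g$-orthonormal eigenbasis of $B$ at $z$ with $\lambda_1=0$, and extend it by parallel transport along the geodesics from $z$. Let $G=\{i:\lambda_i>0\}$ and $Z_{ij}=B_{ij,1}=B_{1j,i}$. Since $B\geq0$, all first derivatives of $B$ vanish on $\ker B\times\ker B$. Hence $Z_{ij}=0$ unless $i,j\in G$.

Along the geodesic $r\mapsto\exp_z(re_i)$ let $V=e_1-r\sum_{j\in G}\lambda_j^{-1}Z_{ij}e_j$. The function $B(V,V)$ has a minimum at $r=0$, so
\[
B_{11,ii}\geq2\sum_{j\in G}\lambda_j^{-1}Z_{ij}^2 .
\]
Apply \eqref{invconc} at $\lambda+\varepsilon(1,\dots,1)$ and let $\varepsilon\to0$. With the last inequality, this gives
\[
\sum_iF^iB_{11,ii}+F''(Z,Z)\geq\frac2F(\nabla_1F)^2 .
\]
By \eqref{simons} and \eqref{NM}, the left-hand side is less than $\nabla_{11}F-F-F^2$. Dividing by $F^2$, we obtain
\begin{equation}\label{contra}
\nabla_{11}(1/F)+1/F+1<0 .
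\end{equation}

Now $1/F=\g^{-s}h$. The functions $\g$ and $\g_X$ agree to first order at $z$, so $g$ and $\sigma_X$ have the same value and the same connection there. By \eqref{osc}, the second derivatives of $\g$ and $\g_X$ also agree in the direction $e_1$. Hence the left-hand side of \eqref{contra} equals $(\nabla_X^2h_X+(h_X+1)\sigma_X)(e_1,e_1)$. This contradicts \eqref{GMX}.
\end{proof}

We next express \eqref{GMX} in the variables $(a,\xi)$ of \eqref{axi}. Put
\[
T=\tfrac12\big(a^2(1+|\xi|^2)-1\big)=a\cosh d(N,X)-1 .
\]
From $A[\g_X]=0$ we get $D^2\log\g_X=\frac12(|\xi|^2-1+a^{-2})\sigma-\xi\otimes\xi$. Together with \eqref{conn}, this yields
\[
a^s\big(\nabla_X^2h_X+(h_X+1)\sigma_X\big)=\cQ_s[h]+a^{s-2}\sigma,
\]
where $\cQ_s$ is the linear operator
\begin{equation}\label{Q}
\begin{split}
\cQ_s[h]={}&D^2h+(1-s)(dh\otimes\xi+\xi\otimes dh)-(Dh\cdot\xi)\sigma\\
&+s(s-1)h\,\xi\otimes\xi+a^{-2}(1+sT)h\sigma .
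\end{split}
\end{equation}
Substituting $h=H^s$ and $\eta=\xi-D\log H$ gives
\begin{equation}\label{QH}
h^{-1}\cQ_s[h]=s\Big(P[H]+(s-1)\eta\otimes\eta+\frac12|\eta|^2\sigma\Big)+\Big(1-\frac s2\Big)a^{-2}\sigma .
\end{equation}

We will deform the data $(s,h)$ along the following \emph{standard path}. It begins with
\[
h_\tau=(1-\tau)h+\tau M,\qquad0\leq\tau\leq1 .
\]
If $s>0$, then $M$ is any constant with $M\geq\max h$, and the path ends at $\tau=1$. If $s<0$, we take $M=\max h$. In this case we continue with $h\equiv M$ and raise the exponent from $s$ to some $s_0\in(s,0)$.

We have $h_\tau\geq h$ and $|\log(h_\tau(y)/h_\tau(z))|\leq|\log(h(y)/h(z))|$. So along the path $f$, $[H]$, $d_f$ and $R$ never exceed their initial values. In particular, $\ug$ remains a strict subsolution.

\begin{lemma}\label{lem-path}
Let $f$ satisfy Assumptions \ref{ass-sub} and \ref{ass-f}. Then every solution along the standard path is strictly h-convex. Here we consider only solutions $\g\geq\ug$ if $s>2$, and only even solutions if $s<0$ and $R$ is the radius for even data.
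\end{lemma}
\begin{proof}
Let $s<0$. By Lemma \ref{lem-location} and Theorem \ref{thm-rank}, it suffices to check \eqref{GMX} on the fixed ball $\bbB_R$ along the path. On this ball $a\leq e^R$ and $T\leq T_R:=\frac12(e^{2R}-1)$. Evaluate the assumption at a maximum point of $h$, with $(a,\xi)=(e^R,0)$. This gives $(1+sT_R)M+e^{sR}\geq0$. Hence, for $s\leq s'<0$ and $X\in\bbB_R$,
\[
a^2\big(\cQ_{s'}[M]+a^{s'-2}\sigma\big)\geq\big((1+s'T)M+a^{s'}\big)\sigma\geq\big((1+sT_R)M+e^{sR}\big)\sigma\geq0 .
\]
This settles the second part of the path. The first part follows from the case $s'=s$ by taking convex combinations.

Let $s>0$. Put $\mathcal D=\{|\xi|\leq[H]\}$ if $s\leq2$, and $\mathcal D=\{a\geq\min\ug\}$ if $s>2$. Note that $|D\log w|\leq[w]$ for every $w$. So, by Lemma \ref{lem-reflection}(1), the pair $(\g,D\log\g)$ lies in $\mathcal D$ for all solutions under consideration. If $s\leq2$, then $|\eta|\leq2[H]$ on $\mathcal D$. For every $s>0$,
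\[
(s-1)\eta\otimes\eta+\tfrac12|\eta|^2\sigma\geq-(\tfrac12-s)_+|\eta|^2\sigma .
\]
So \eqref{QH} and Assumption \ref{ass-f} give $\cQ_s[h]\geq0$ on $\mathcal D$. At a maximum point of $h$ we have $\cQ_s[h]\leq h\cQ_s[1]$. By rotation invariance, $\cQ_s[1]\geq0$ on $\mathcal D$ at every point of $\bbS^n$. Thus $\cQ_s[h_\tau]\geq0$ on $\mathcal D$, and Theorem \ref{thm-rank} applies.
\end{proof}

The next lemma justifies the comments on Theorem \ref{thm-CM}.

\begin{lemma}\label{lem-compare}
If $s<0$, then \eqref{explicit} implies \eqref{GMX} on $\bbB_R$. If $s>0$, the hypotheses of Theorem A other than evenness imply Assumptions \ref{ass-sub} and \ref{ass-f}. For $s\leq\frac12$ this remains true with $1+2s$ in place of $3-2s$.
\end{lemma}
\begin{proof}
Let $s<0$. At a maximum point of $h$, \eqref{explicit} gives $1+sT_R\geq0$. Hence on $\bbB_R$
\[
a^{-2}(1+sT)\geq e^{-2R}(1+sT_R)=\tfrac s2+(1-\tfrac s2)e^{-2R}.
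\]
The terms of \eqref{Q} that contain $Dh$ are bounded below by $-(1-2s)|\xi||Dh|\sigma$. Since $|\xi|\leq\sinh R$ and $s(s-1)>0$, we get $\cQ_s[h]\geq0$.

For $s\geq1$ the claim is clear, because a constant strict subsolution exceeds $1$. For $0<s<1$ put $\zeta=D\log H$. Comparing \eqref{Q} and \eqref{QH} at $\xi=0$ gives
\begin{equation}\label{PH}
P[H]\geq\frac{D^2h}{sh}+\frac12(1-|\zeta|^2)\sigma .
\end{equation}
If $\frac12<s<1$, then $(3-2s)^2>2s-1$, and $P[H]\geq0$ follows.

Let $s\leq\frac12$, so that $1+2s\leq3-2s$. Along a great circle, $q=(\log h)'$ satisfies $q'\geq(1+2s)|q|-q^2-s^2$. The right-hand side is positive at $q=3s/10$. Since $q$ is periodic and vanishes somewhere, it never reaches this value. So $|\zeta|\leq3/10$, and by \eqref{modulus},
\[
[H]\leq\sup_{0<d\leq\pi}\frac{\sinh(3d/20)}{\sin(d/2)}=\sinh\frac{3\pi}{20}<\frac12 .
\]
Now \eqref{PH} gives $P[H]\geq(\frac12-s+|\zeta|-\frac12|\zeta|^2)\sigma\geq(\frac12-s)\sigma\geq2(1-2s)[H]^2\sigma$.
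\end{proof}

\section{Proofs of Theorems \ref{thm-CM}--\ref{thm-W}}
We start with constant data $h\equiv M$, for either choice of $F$. Fix $\alpha\in(0,1)$. A constant $c>1$ is a solution if and only if $\chi(c)=\frac12(c^2-1)c^{-s}=1/M$. The linearization of $F(\lambda[\g])-\g^s/M$ at such a constant is
\begin{equation}\label{lin}
L_c=c\Big(\frac1n\Delta+1-\frac s2(1-c^{-2})\Big).
\end{equation}
Recall that the eigenvalues of $-\Delta$ are $j(j+n-1)$, $j\geq0$. For $s>0$ all solutions are constant by Lemma \ref{lem-reflection}(1); compare \cite[Thm.~8.1]{LX22}. For $s<0$ the following result will be enough.

\begin{lemma}\label{lem-unique}
Fix $M>0$. If $s<0$ is close enough to $0$, then every solution of $F(\lambda[\g])=\g^s/M$ is constant.
\end{lemma}
\begin{proof}
Suppose that $\g_j$ are nonconstant solutions with $s_j\uparrow0$. Let $c_j$ be the constant solutions, so that $c_j\to c_\infty=\sqrt{1+2/M}$. Here $d_f=0$, and $R$ does not depend on $j$. By Lemmas \ref{lem-C0} and \ref{lem-C2}, a subsequence converges smoothly to a solution $\g_\infty$ of $F=1/M$.

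By \eqref{top}, all eigenvalues $\lambda_i[\g_\infty]$ equal $1/M$ at a point where the largest one is maximal. So $\lambda_i\leq1/M$ everywhere, and the equation forces $\lambda_i\equiv1/M$. Thus $D^2\g_\infty+\g_\infty\sigma$ is a multiple of $\sigma$, and the multiple is constant by the Codazzi equation. Hence $\g_\infty$ is a positive affine function of $z$. By \eqref{scale}, $\g_\infty=c_\infty\g_Y$ for some $Y\in\bbH^{n+1}$.

The map $Y'\mapsto\int_{\bbS^n}(\g_\infty\circ\Lambda_{Y'})z\,d\sigma$ is a nonzero multiple of the spatial part of $\Lambda_{Y'}^{-1}Y$. It therefore has a nondegenerate zero at $Y$. So there are $Y_j\to Y$ such that $\tilde\g_j=\g_j\circ\Lambda_{Y_j}$ is orthogonal to the linear functions, and $\tilde\g_j\to c_\infty$ smoothly. Put $N_j=\Lambda_{Y_j}^{-1}N$ and $d_j=d(N,Y_j)=d(N,N_j)$. By \eqref{cov},
\[
F(\lambda[\tilde\g_j])-M^{-1}\tilde\g_j^{s_j}=M^{-1}\tilde\g_j^{s_j}\big(\g_{N_j}^{-s_j}-1\big).
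\]
The right-hand side has $C^\alpha$ norm at most $C|s_j|d_j$. The left-hand side equals $\cL_jv_j$, where $v_j=\tilde\g_j-c_j$ and the coefficients of the linear operators $\cL_j$ converge smoothly to those of $\frac{c_\infty}n(\Delta+n)$. As $v_j$ is orthogonal to the kernel of this limit,
\[
\|v_j\|_{C^{2,\alpha}}\leq C|s_j|d_j\quad\text{for large } j.
\]
Lemma \ref{lem-reflection}(3) now gives $d_j\leq[\tilde\g_j]\leq C\|v_j\|_{C^1}\leq C|s_j|d_j$. So $d_j=0$ and $v_j=0$ for large $j$. Then $\g_j$ is constant, a contradiction.
\end{proof}

We use Li's degree for second order elliptic operators \cite{Li89}. It is homotopy invariant, satisfies excision, and vanishes when there is no solution. It equals $\pm1$ when there is exactly one solution and the linearization at this solution is invertible.

Suppose that, along a compact path of data, all solutions lie between two positive constants and are strictly h-convex. By Lemma \ref{lem-C2} they form a compact set. So for large $K$ they all lie in
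\[
\cO_K=\big\{\g\in C^{4,\alpha}(\bbS^n):\ \|\g\|_{C^{4,\alpha}}<K,\ \g>K^{-1},\ A[\g]>K^{-1}\sigma\big\}.
\]
The operator $F(\lambda[\g])-\g^s/h$ is uniformly elliptic on $\overline\cO_K$, and its zeros there are smooth. Hence its degree on $\cO_K$ is constant along the path and independent of large $K$.

There are two variants. First, suppose that $\ug$ is a strict subsolution along the path and that the hypotheses are known only for solutions $\g\geq\ug$. Such solutions cannot touch $\ug$, so the same conclusion holds on $\cO_K\cap\{\g>\ug\}$. Second, for even data everything can be done in the spaces of even functions.

\begin{proof}[Proof of Theorem \ref{thm-CM}]
If $f$ is even, we work with even functions. By Lemmas \ref{lem-C0} and \ref{lem-path}, the degree is constant along the standard path. It is taken on $\cO_K$ if $s\leq2$, and on $\cO_K\cap\{\g>\ug\}$ if $s>2$. We show that it equals $\pm1$ at the end of the path.

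\emph{Case $s<0$.} Choose $s_0$ so close to $0$ that Lemma \ref{lem-unique} applies and $|s_0|<2$. For this exponent $\chi$ increases from $0$ to $\infty$ on $(1,\infty)$, so there is exactly one solution $c$. Since $1<1-\frac{s_0}2(1-c^{-2})<2$, the operator $L_c$ is invertible.

\emph{Case $0<s\leq2$.} Take $M>2$. Again $\chi$ is increasing and there is exactly one solution $c$. Since $0<1-\frac s2(1-c^{-2})<1$, the operator $L_c$ is invertible.

\emph{Case $s>2$.} For large $M$ there are exactly two solutions $c_-<c_+$, and $c_-\to1$, $c_+\to\infty$ as $M\to\infty$. Evaluating $A[\ug]>0$ at a maximum point shows that $\max\ug>1$. So for large $M$ only $c_+$ lies above $\ug$. Also $1-\frac s2(1-c_+^{-2})<0$ for large $M$, so $L_{c_+}$ is invertible.

In each case the degree for the original data is nonzero. So \eqref{CM} has a smooth, strictly h-convex solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-size}]
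As $\gamma\to0$ and $\delta\to0$, we have $R\to0$ and $\gamma^{1/m}h\to1$ in $C^2$. So there are $\gamma_0,\delta_0>0$ such that \eqref{explicit} holds for $\gamma\leq\gamma_0$ and $\delta\leq\delta_0$. Theorem \ref{thm-CM} covers this range.

For $\gamma\geq\gamma_0$ write $f=\gamma e^{m\phi}$, $\g=c(\gamma)e^u$ and $\varepsilon=c(\gamma)^{-2}$. Equation \eqref{CM} becomes
\[
F\Big(e^{2u}P[e^u]-\frac\varepsilon2\sigma\Big)=\frac{1-\varepsilon}2e^{su+\phi}.
\]
This equation depends smoothly on $\varepsilon\in[0,1)$, and $u=0$ solves it for $\phi=0$. The linearization there is $\frac1n\Delta+1-\frac s2(1-\varepsilon)$. Since $j(j+n-1)-n=(j-1)(j+n)$, it is invertible exactly when $\gamma$ is not resonant.

The values of $\varepsilon$ for $\gamma\in I\cap[\gamma_0,\infty]$ form a compact subset of $[0,1)$. So the implicit function theorem applies uniformly in $\varepsilon$. For small $\|\phi\|_{C^\alpha}$ it gives a solution $u$ that is small in $C^{2,\alpha}$. The argument of $F$ is then positive definite, and $u$ is smooth by elliptic regularity.

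Finally, there are no resonant values if $n|s|<2(n+2)$. In that case we may take $I=(0,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-threshold}]
For every $\gamma$, all solutions satisfy $\g\geq e^{-d_f}$, and even solutions satisfy $\g\geq1$. By \eqref{QH} and Theorem \ref{thm-rank}, all solutions in the class under consideration are therefore strictly h-convex.

Let $\gamma^*$ be the supremum of those $\gamma$ for which there is a solution. For small $\gamma$, Theorem \ref{thm-CM} applies with $\ug\equiv2$, so $\gamma^*>0$. Since $\chi$ is bounded above for $s\geq2$, \eqref{extrema} shows that $\gamma^*<\infty$. If $\gamma<\gamma^*$, choose a solution $\ug$ for some $\gamma'>\gamma$. It is a strict subsolution for $\gamma f$, and Assumption \ref{ass-f} holds by the lower bound on $\ug$. So Theorem \ref{thm-CM} gives a solution for $\gamma f$.

Let $s=2$, and suppose that $\g$ is a solution for $\gamma^*f$. By \eqref{scale}, $2\g$ is a strict subsolution for $\gamma^*f$, and hence for $\gamma f$ with some $\gamma>\gamma^*$. Theorem \ref{thm-CM} then contradicts the definition of $\gamma^*$. This proves (1).

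Let $s>2$. The estimates of Lemmas \ref{lem-C0} and \ref{lem-C2} are uniform for $\gamma$ in compact subsets of $(0,\infty)$. Letting $\gamma\uparrow\gamma^*$ gives a solution for $\gamma^*f$. Moreover, the degree on all of $\cO_K$ is independent of $\gamma$. It is zero, because there is no solution for $\gamma>\gamma^*$. For $\gamma<\gamma^*$, the proof of Theorem \ref{thm-CM} shows that the degree on $\cO_K\cap\{\g>\ug\}$ is $\pm1$. By excision there is a second solution outside this set. This proves (2).
\end{proof}

\begin{remark}
Let $s>2$ and $\bar\gamma=(\max\chi)^m$. For even $f$, Theorem A gives solutions for $\gamma<\bar\gamma/\max f$, while \eqref{extrema} gives $\gamma^*\leq\bar\gamma/\min f$. The arXiv version of \cite{LW25} uses $\min f\leq\bar\gamma$ as its size hypothesis, but this is not sufficient for nonconstant $f$. Indeed, if $\min f=\bar\gamma$, then \eqref{extrema} forces $\max\g$ to be the maximum point of $\chi$. This constant is a supersolution that touches $\g$ from above. By the strong maximum principle $\g$ is constant, and hence so is $f$.
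\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-W}]
In the proofs of Theorems \ref{thm-CM} and \ref{thm-threshold}, the convexity hypotheses on $f$ served only to show that solutions are strictly h-convex. For \eqref{W} this is automatic, and Lemma \ref{lem-C2} makes it uniform. All other steps apply to both choices of $F$. This gives existence for every $f$ when $s<2$ and $s\neq0$. It also gives the threshold statements when $s\geq2$; in particular, large $f$ admit no solution in that range.

It remains to find an $f$ without a solution when $s=0$. Let $f=e^{m\,z\cdot\theta}$, and suppose that $\g$ is a solution. For $t\in\bbR$ let $E=E(\theta,t)$ and $W=\log(\g/\g^E)$. As in the proof of Lemma \ref{lem-reflection},
\[
\cL W=(z-y)\cdot\theta\quad\text{in }\Sigma_E,
\]
where $\mathcal R_E(z,1)=r(y,1)$. The right-hand side is positive, because $z\cdot\theta>\tanh t>y\cdot\theta$. By the strong maximum principle and Hopf's lemma, the set of $t\in\bbR$ with $\delta_E\g<0$ on $\overline\Sigma_E$ is closed as well as open. By Lemma \ref{lem-seminorm}, it contains all very negative $t$ and no large $t$. This is impossible.
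\end{proof}

\begin{thebibliography}{DLWY26}

\bibitem[ACW21]{ACW21} B.~Andrews, X.~Chen and Y.~Wei, \emph{Volume preserving flow and Alexandrov-Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. \textbf{23} (2021), 2467--2509.

\bibitem[BM99]{BM99} A.~A.~Borisenko and V.~Miquel, \emph{Total curvatures of convex hypersurfaces in hyperbolic space}, Illinois J. Math. \textbf{43} (1999), 61--78.

\bibitem[BEM26]{BEM26} T.~Bourni, J.~M.~Espinar and A.~Mishra, \emph{Aleksandrov reflection for geometric flows in hyperbolic spaces}, arXiv:2602.12186.

\bibitem[BIS23]{BIS23} P.~Bryan, M.~N.~Ivaki and J.~Scheuer, \emph{Constant rank theorems for curvature problems via a viscosity approach}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~98.

\bibitem[Che23]{Che23} L.~Chen, \emph{Convex hypersurfaces of prescribed curvatures in hyperbolic space}, arXiv:2302.01604.

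\bibitem[Che24]{Che24} L.~Chen, \emph{Smooth solutions to the Christoffel problem in $\bbH^{n+1}$}, arXiv:2406.09449.

\bibitem[CG96]{CG96} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 249--264.

\bibitem[DLWY26]{DLWY26} S.~Ding, G.~Li, D.~Wu and D.~Ye, \emph{Non-even $L^p$ Christoffel-Minkowski problem for $1<p<k+1$}, arXiv:2612.29919.

\bibitem[EGM09]{EGM09} J.~M.~Espinar, J.~A.~G\'alvez and P.~Mira, \emph{Hypersurfaces in $\bbH^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. \textbf{11} (2009), 903--939.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[GG02]{GG02} B.~Guan and P.~Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. \textbf{156} (2002), 655--673.

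\bibitem[GM03]{GM03} P.~Guan and X.-N.~Ma, \emph{The Christoffel-Minkowski problem I: Convexity of solutions of a Hessian equation}, Invent. Math. \textbf{151} (2003), 553--577.

\bibitem[GX18]{GX18} P.~Guan and C.~Xia, \emph{$L^p$ Christoffel-Minkowski problem: the case $1<p<k+1$}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Paper No.~69.

\bibitem[HMS04]{HMS04} C.~Hu, X.-N.~Ma and C.~Shen, \emph{On the Christoffel-Minkowski problem of Firey's $p$-sum}, Calc. Var. Partial Differential Equations \textbf{21} (2004), 137--155.

\bibitem[HLX24]{HLX24} Y.~Hu, H.~Li and B.~Xu, \emph{The horospherical $p$-Christoffel-Minkowski and prescribed $p$-shifted Weingarten curvature problems in hyperbolic space}, arXiv:2411.17345.

\bibitem[LX22]{LX22} H.~Li and B.~Xu, \emph{Hyperbolic $p$-sum and horospherical $p$-Brunn-Minkowski theory in hyperbolic space}, arXiv:2211.06875.

\bibitem[Li89]{Li89} Y.~Y.~Li, \emph{Degree theory for second order nonlinear elliptic operators and its applications}, Comm. Partial Differential Equations \textbf{14} (1989), 1541--1578.

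\bibitem[LZ95]{LZ95} Y.~Y.~Li and M.~Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem[LW25]{LW25} T.~Luo and Y.~Wei, \emph{The horospherical $p$-Christoffel-Minkowski problem in hyperbolic space}, Nonlinear Anal. \textbf{257} (2025); arXiv:2411.17328.

\bibitem[Urb91]{Urb91} J.~Urbas, \emph{An expansion of convex hypersurfaces}, J. Differential Geom. \textbf{33} (1991), 91--125.

\end{thebibliography}
\end{document}
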